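\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Inv}{Invariant}
\newcommand{\eps}{\epsilon}

\title{Decremental APSP in Directed Graphs from One BFS Layer per Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider all-pairs shortest paths (APSP) in an unweighted directed graph with $n$ vertices and initially $m$ edges, subject to online edge deletions. Evald, Fredslund-Hansen, Probst Gutenberg and Wulff-Nilsen [ICALP'21] showed that exact distances can be maintained deterministically in total time $O(n^3\log^3 n)$. Their proof is built on a data structure for dynamic vertex separators.

We show that no such data structure is needed. Each time the distance of a pair doubles, the pair copies one small BFS layer out of the distance matrix and uses it unchanged until the next doubling.
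\begin{itemize}
\item This gives a proof of the exact theorem that takes about a page, uses no outside result, and improves the total update time to $O(n^3\log n)$.
\item The same update loop gives short proofs of both $(1+\eps)$-approximate theorems of Evald et al., with their time bounds.
\end{itemize}
\end{abstract}

\section{Introduction}

When a graph changes one edge at a time, we would like to update its shortest paths at a lower cost than computing them again. If edges are only deleted, the graph is called \emph{decremental}. Distances in such a graph can only grow, and efficient algorithms charge their work to this growth. This paper shows that for exact distances in unweighted directed graphs, a very elementary charging argument is already within a logarithmic factor of optimal.

\subsection{Problem Definition}

The input is an unweighted directed graph $G=(V,E)$ with $n$ vertices and initially $m$ edges, followed by an online sequence of edge deletions and distance queries. An \emph{exact} data structure answers a query $(u,v)$ with the current distance $d(u,v)$. A \emph{$(1+\eps)$-approximate} one, for $0<\eps\le1$, answers with a number between $d(u,v)$ and $(1+\eps)d(u,v)$. The \emph{total update time} is the time spent on initialization and on all deletions.

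An \emph{oblivious} adversary fixes the deletions in advance. An \emph{adaptive} adversary may choose each deletion after seeing the answers to all earlier queries. The distinction matters only for randomized data structures. The notation $\tilde O$ suppresses powers of $\log n$.

\subsection{Prior Work}

One Even--Shiloach tree per source \cite{ES81,Kin99} solves the exact problem deterministically in total time $O(mn^2)$. Baswana, Hariharan and Sen \cite{BHS02} reached $O(n^3\log^2n)$ with a Monte Carlo algorithm, in which each pair scans a random hitting set for a vertex on one of its shortest paths. Karczmarz and \L\k{a}cki \cite{KL19} gave a Las Vegas version with total time $O(n^3\log^3n)$. For the approximate problem, Bernstein \cite{Ber16} obtained $\tilde O(mn/\eps)$ against an oblivious adversary, and Karczmarz and \L\k{a}cki \cite{KL20} obtained $\tilde O(n^3/\eps)$ by a deterministic label-correcting algorithm.

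The closest work is that of Evald, Fredslund-Hansen, Probst Gutenberg and Wulff-Nilsen \cite{EFPW21}. They gave a deterministic exact data structure with total time $O(n^3\log^3n)$, and showed that an explicit distance matrix can change $\Omega(n^3)$ times. They replace the hitting sets of \cite{BHS02} by a growing separator for each source and distance scale. It is maintained by two interleaved ball-growing searches with padded degrees, and a further argument shows that a snapshot of it stays usable within a narrow range of distances. On top of this sits a hierarchy of priority queues, with Even--Shiloach trees for short distances. We know of no simpler proof of their theorem. They also proved Theorems~\ref{thm:approx} and~\ref{thm:rand} below.

Recently Cui, Li, Miao and Wang \cite{CLMW26} used interior point methods and dynamic minimum-ratio cuts to maintain approximate single-source distances deterministically in total time $m^{1+o(1)}/\eps$. Run from every source, this is faster than Theorems~\ref{thm:approx} and~\ref{thm:rand} when $m\le n^{2-\Omega(1)}$. It gives neither exact distances nor, under deletions, paths.

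\subsection{Our Contributions}

Our main result is a simple proof of the exact theorem of \cite{EFPW21}, with two logarithmic factors removed.

\begin{theorem}\label{thm:exact}
The exact distance matrix of an unweighted directed $n$-vertex graph can be maintained explicitly and deterministically under online edge deletions in total time $O(n^3\log n)$. A distance query takes constant time, and a shortest path between any two vertices can be output in time linear in its length.
\end{theorem}

The whole proof is Lemma~\ref{lem:layer} and Section~\ref{sec:exact}. The algorithm uses only arrays and linked lists. Table~\ref{tab:exact} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Total update time & Type & Reference\\ \hline
$O(mn^2)$ & deterministic & \cite{ES81,Kin99}\\
$O(n^3\log^2 n)$ & Monte Carlo & \cite{BHS02}\\
$O(n^3\log^3 n)$ & deterministic & \cite{EFPW21}\\
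$O(n^3\log n)$ & deterministic & Theorem~\ref{thm:exact}\\ \hline
\end{tabular}
\caption{Exact decremental APSP in unweighted directed graphs.}\label{tab:exact}
\end{table}

The rest of the paper reproves the two approximate theorems of \cite{EFPW21} with the same update loop. Here the bounds are theirs and only the proofs are shorter.

\begin{theorem}\label{thm:approx}
In the same setting, $(1+\eps)$-approximate distances can be maintained deterministically in total time $O(\sqrt m\,n^2\log^2n/\eps)$. A distance query takes constant time, and a $(1+\eps)$-approximate shortest path can be output in time linear in its length.
\end{theorem}

\begin{theorem}\label{thm:rand}
In the same setting, a Las Vegas data structure answers $(1+\eps)$-approximate distance queries in constant time and has total update time
$\tilde O\big(m^{2/3}n^{5/3}/\eps+n^{8/3}/(m^{1/3}\eps^2)\big)$.
The bound holds in expectation and with high probability against an adaptive adversary.
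\end{theorem}

\subsection{Overview}

\paragraph{The Deterministic Exact Data Structure}
Every pair $(u,v)$ holds a lower bound $\ell$ on its distance. It certifies this value by a \emph{witness}, a vertex $w$ whose values for $(u,w)$ and $(w,v)$ add up to at most $\ell$. It suffices to look for $w$ in a set that meets every path from $u$ to $v$. One pass through the set serves for as long as the value stays $\ell$, so a set of size $O(n/\ell)$ costs $\sum_\ell O(n/\ell)=O(n\log n)$ per pair.

The smallest of the first $\ell-1$ BFS layers around $u$ is such a set, and it can be read off row $u$ of the matrix in $O(n)$ time. Our observation is that every pair can afford to do this \emph{for itself} whenever $\ell$ doubles. The copied set soon stops being a BFS layer, and its vertices may drift far from $u$. This does no harm, because it still meets every path from $u$ to $v$. So there is no separator to maintain.

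Scanning for witnesses comes from \cite{ES81,BHS02}, and the label-correcting view of APSP from \cite{KL20}. Using separators as witness sets, and keeping old copies of them, is due to \cite{EFPW21}. The pigeonhole bound on BFS layers is classical in the analysis of unit-capacity flows \cite{ET75}.

\paragraph{The Deterministic Approximate Data Structure}
For subcubic time we cannot spend $O(n)$ per pair, so pairs with the same source share a separator, as in \cite{EFPW21}. We build it by ordinary ball growing \cite{Awe85,LR99}, a tool used for decremental directed graphs in \cite{CHI16}. One backward search replaces the two interleaved searches of \cite{EFPW21}, and no snapshots are taken.

\paragraph{The Randomized Approximate Data Structure}
We keep the plan of \cite{EFPW21}: sample the separator, and share short candidate lists among nearby vertices. We state its invariant as a property of paths that deletions cannot destroy, so the correctness proof never compares distances at different times.

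\section{Definitions and Notation}

The graph is simple and $n\ge2$. Paths and distances always refer to the current graph. A \emph{pair} is an ordered pair of distinct vertices. A \emph{separator} for a pair $(u,v)$ is a subset of $V\setminus\{u,v\}$ that meets every path from $u$ to $v$.

The only outside result we use is the following. It is not needed for Theorem~\ref{thm:exact}.

\begin{Lem}[\cite{ES81,Kin99}]\label{lem:es}
For a source $s$ and an integer $h\ge1$, the distances from $s$ that are at most $h$, together with a shortest path tree for them, can be maintained explicitly and deterministically under edge deletions in total time $O((m+n)h)$.
\end{Lem}

\section{Maintaining Separators}

For exact distances, a separator needs no maintenance at all.

\begin{Lem}\label{lem:layer}
Let $d(u,v)\ge\ell\ge2$. The smallest of the layers $\{w: d(u,w)=k\}$, $1\le k<\ell$, has at most $n/(\ell-1)$ vertices. This set is a separator for $(u,v)$, and it remains one after any further deletions.
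\end{Lem}
\begin{proof}
The $\ell-1$ layers are disjoint and contain neither $u$ nor $v$. Along a path from $u$ to $v$, the value $d(u,\cdot)$ goes from $0$ to at least $\ell$ and grows by at most one per edge. So the path meets every layer. Deletions create no new paths.
\end{proof}

The next lemma is used only for Theorems~\ref{thm:approx} and~\ref{thm:rand}.

\begin{Lem}\label{lem:ball}
Let $r\ge1$ be an integer. In total time $O(m+n)$ we can maintain a set $R$, initially $V$, and an append-only list $S$, initially empty, under edge deletions and calls $\textsc{Cut}(x)$ with $x\in R$, such that:
\begin{enumerate}
\item $\textsc{Cut}(x)$ removes $x$ from $R$, and every vertex $y$ that it removes has $d(y,x)\le r$;
\item at all times, every edge leaving $R$ ends in $S$, and $|S|\le(n\ln n)/r$.
\end{enumerate}
\end{Lem}
\begin{proof}
Deletions require no work. For $\textsc{Cut}(x)$, let $B_i$ be the set of vertices with a path of length at most $i$ to $x$ inside $R$. Compute these sets by backward BFS until the first $i\ge1$ with $|B_i\setminus B_{i-1}|\le|B_i|(\ln n)/r$. Then $i\le r$. Otherwise $|B_{j-1}|<(1-\frac{\ln n}{r})|B_j|\le n^{-1/r}|B_j|$ for $j=1,\dots,r$, which gives $1=|B_0|<|B_r|/n\le 1$.

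Remove $B_i$ from $R$ and append $B_i\setminus B_{i-1}$ to $S$. No edge goes from the new $R$ into $B_{i-1}$, so every edge leaving $R$ still ends in $S$. A vertex is removed at most once. At that time it pays $(\ln n)/r$ towards the growth of $S$, and it pays for reading its incoming edges.
\end{proof}

\section{Deterministic Decremental APSP}

\subsection{Exact distances}\label{sec:exact}

For every pair $(u,v)$ we store a \emph{label} $\delta(u,v)\in\{1,\dots,n-1,\infty\}$, an array $S(u,v)$ of vertices, initially empty, and a pointer into this array. Labels never decrease. A vertex $w\in S(u,v)$ is a \emph{witness} for $(u,v)$ if
\[
\delta(u,w)+\delta(w,v)\le\delta(u,v).
\]
A pair with a finite label is either \emph{pending} or \emph{settled}. A settled pair with label $1$ is an edge. A settled pair $(u,v)$ with a larger label has its pointer on a witness $w$, and it \emph{watches} the pairs $(u,w)$ and $(w,v)$.

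Initially all labels are $1$, the edges are settled, and all other pairs are pending. Deleting an edge makes that pair pending. After initialization and after each deletion we run \emph{rounds} $\ell=1,\dots,n-1$. Round $\ell$ handles every pending pair $(u,v)$ with label $\ell$ as follows.
\begin{enumerate}
\item Skip this step unless $\ell\ge2$ and the pair has just reached label $\ell$. If $\ell$ is a power of two, replace $S(u,v)$ by the smallest of the sets $\{w:\delta(u,w)=k\}$, $1\le k<\ell$. In either case, put the pointer at the start of $S(u,v)$.
\item Advance the pointer past non-witnesses. If it stops on a witness, the pair becomes settled.
\item If it runs off the end, \emph{raise} the pair: set its label to $\ell+1$, where it stays pending, or to $\infty$ if $\ell=n-1$. All pairs watching $(u,v)$ become pending and stop watching.
\end{enumerate}
A pair watches only pairs with smaller labels, so round $\ell$ creates pending pairs only with labels above $\ell$. Hence during round $\ell$ all pairs with labels below $\ell$ are settled, and after the last round no pair is pending.

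\paragraph{Correctness:}
We prove the following by induction over the steps of the algorithm.

\begin{Inv}\label{inv:lower}
Every pair satisfies $\delta(u,v)\le d(u,v)$.
\end{Inv}

\begin{Lem}\label{lem:exact}
If Invariant~\ref{inv:lower} holds and all pairs with labels below $\ell$ are settled, then $\delta(u,v)=d(u,v)$ whenever one of these two numbers is below $\ell$.
\end{Lem}
\begin{proof}
By the invariant we have $\delta(u,v)<\ell$ in both cases, and it suffices to show $d(u,v)\le\delta(u,v)$. We use induction on the label. If it is $1$, the pair is an edge. Otherwise the pair has a witness $w$, and $d(u,v)\le d(u,w)+d(w,v)\le\delta(u,w)+\delta(w,v)\le\delta(u,v)$.
\end{proof}

The invariant holds initially and deletions preserve it. As long as it holds, Lemma~\ref{lem:exact} shows that the sets in step~1 are the true BFS layers of $u$. By Lemma~\ref{lem:layer}, $S(u,v)$ is therefore a separator for $(u,v)$ from label $2$ on.

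It remains to check that a pair with label $\ell$ and $d(u,v)=\ell$ is not raised. For $\ell=1$ it is an edge and is not pending. For $\ell\ge2$, a shortest path from $u$ to $v$ contains a vertex $w\in S(u,v)$, and
\[
\delta(u,w)+\delta(w,v)\le d(u,w)+d(w,v)=\ell .
\]
The left side was no larger at any earlier time. So the pointer has not passed $w$ since the pair reached label $\ell$, and step~2 finds a witness. This proves the invariant.

After the last round, Lemma~\ref{lem:exact} with $\ell=n$ shows that $\delta$ is the distance matrix.

\paragraph{Running time:}
We keep the pending pairs in one bucket per label, and the watchers of each pair in a doubly linked list. Settling a pair or making it pending then takes constant time. Stepping through the buckets costs $O(n)$ per deletion, and $O(n^3)$ in total.

Fix a pair $(u,v)$. It replaces its array at most $\log_2n$ times, each time in $O(n)$ steps by counting the entries of row $u$. It is handled at most once with label $1$. At a label $\ell\ge2$, its array was built at a power of two $\ell'>\ell/2$, so $|S(u,v)|\le n/(\ell'-1)\le4n/\ell$.

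When the pair settles on $w$ at label $\ell$, Lemma~\ref{lem:exact} gives $\delta(u,w)+\delta(w,v)\ge d(u,v)\ge\ell$. So the raise that next makes the pair pending also disqualifies $w$. Thus every handling at label $\ell$ after the first advances the pointer, and steps~2 and~3 cost the pair $O(n/\ell)$ at this label. Over all pairs the total is
\[
n^2\cdot O\Big(n\log n+\sum_{\ell<n}\frac n\ell\Big)=O(n^3\log n).
\]

\paragraph{Reporting paths:}
Let $d(u,v)$ be finite. If it is $1$, output the edge. Otherwise the stored witness $w$ satisfies $d(u,w)+d(w,v)=d(u,v)$, and we recurse on $(u,w)$ and $(w,v)$. The recursion is a full binary tree with $d(u,v)$ leaves, so it takes $O(d(u,v))$ time. This proves Theorem~\ref{thm:exact}.

\subsection{Approximate distances}\label{sec:approx}

By rescaling we may assume $\eps\le1/8$. We may also assume $n\le2m$, by setting aside isolated vertices and keeping the original $n$ inside logarithms. Let
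\[
\eta=\frac{\ln(1+\eps)}{2+2\log_{8/7}n}=\Theta(\eps/\log n),\qquad\text{so that }\eta\le 1/16 .
\]
Labels now range over \emph{levels}. The first level is $1$, and the level after $\ell$ is $\lfloor(1+\eta)\ell\rfloor+1$, or $\infty$ if this number is at least $n$. The number $\Lambda$ of finite levels is at most $n$ and is $O(\log^2n/\eps)$. We put $\delta(v,v)=0$. For an integer $h\ge16$ chosen later, a finite level is \emph{low} if it is at most $h$ and \emph{high} otherwise.

We keep the update loop of Section~\ref{sec:exact}, with one round per level. A raise moves a pair to the next level, and so it preserves Invariant~\ref{inv:lower} provided $d(u,v)>(1+\eta)\ell$. Initially all pairs are pending with label $1$. A query is answered by $(1+\eps)\delta(u,v)$. Only the way a pair is handled changes.

\emph{Low levels.} We apply Lemma~\ref{lem:es} with depth $2h$ to every source, and update these trees before the rounds start. A pair with a low label becomes pending whenever its distance changes. When handled at level $\ell$, it is settled if $d(u,v)\le(1+\eta)\ell$ and raised otherwise.

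\emph{High levels.} A vertex $w$ is a \emph{witness for $(u,v)$ at level $\ell$} if
\[
\delta(u,w)+\delta(w,v)\le(1+2\eta)\ell\qquad\text{and}\qquad \delta(u,w),\ \delta(w,v)\le\tfrac78\ell .
\]
Since labels only grow, a non-witness at level $\ell$ never becomes a witness at that level.

For each source $u$ and high level $\ell$ we keep an instance $R_\ell(u),S_\ell(u)$ of Lemma~\ref{lem:ball} with $r=\lfloor\ell/8\rfloor$. As soon as a raise makes $\delta(u,x)\ge\ell/2$, we call $\textsc{Cut}(x)$ in this instance if $x\in R_\ell(u)$. The list $S_\ell(u)$ never has more than $\sigma_\ell=\lfloor(n\ln n)/r\rfloor$ entries. Since the levels grow geometrically,
\begin{equation}\label{eq:sum}
\sum_{\ell\text{ high}}\sigma_\ell=O\Big(\frac{n\log n}{\eta h}\Big).
\end{equation}

A pair $(u,v)$ that reaches level $\ell$ puts its pointer at the start of $S_\ell(u)$. It is handled by steps~2 and~3 of Section~\ref{sec:exact}: it settles on a witness $w$ and watches $(u,w)$ and $(w,v)$, or it is raised when the pointer runs off the current end of the list. As before, during round $\ell$ all pairs with smaller labels are settled.

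\paragraph{Correctness:}
We first bound distances in terms of labels.

\begin{Lem}\label{lem:stretch}
If all pairs with labels below $\ell$ are settled, then each of them satisfies $d(u,v)\le(1+\eps)\delta(u,v)$.
\end{Lem}
\begin{proof}
We show by induction on $\lambda=\delta(u,v)$ that $d(u,v)\le(1+2\eta)^{1+\log_{8/7}\lambda}\lambda$. This is at most $(1+\eps)\lambda$ by the choice of $\eta$. The claim is clear for low $\lambda$. For high $\lambda$, the pair has a witness $w$. Both of its labels are at most $\frac78\lambda$, so $w\notin\{u,v\}$, and induction gives
\[
d(u,v)\le(1+2\eta)^{\log_{8/7}\lambda}\big(\delta(u,w)+\delta(w,v)\big)\le(1+2\eta)^{1+\log_{8/7}\lambda}\lambda.\qedhere
\]
\end{proof}

Fix a source $u$ and a high level $\ell$. A path is \emph{short} if it starts at $u$ and has length at most $(1+\eta)\ell$. A vertex of a path is \emph{central} if it is at least $\ell/4$ edges from both ends. A set \emph{covers} $x$ if it contains a central vertex of every short path to $x$. Deletions preserve covering.

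\begin{Lem}\label{lem:cover}
Suppose Invariant~\ref{inv:lower} has held so far. Then during round $\ell$:
\begin{enumerate}
\item $S_\ell(u)$ covers every $x$ with $d(u,x)\ge\frac78\ell$;
\item if $d(x,v)\le\eta\ell$, every central vertex of a short path to $x$ is a witness for $(u,v)$ at level $\ell$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $R=R_\ell(u)$. A call $\textsc{Cut}(z)$ is made only when $d(u,z)\ge\ell/2$, and it removes only vertices $y$ with $d(y,z)\le\ell/8$. So every $y\notin R$ has $d(u,y)\ge\frac38\ell$, and in particular $u\in R$. Every $y\in R$ has $\delta(u,y)<\ell/2$, so $d(u,y)\le\frac9{16}\ell$ by Lemma~\ref{lem:stretch}.

For part~1, it follows that $x\notin R$. Let $w$ be the first vertex outside $R$ on a path from $u$ to $x$. Then $w\in S_\ell(u)$ and $\frac38\ell\le d(u,w)\le\frac9{16}\ell+1\le\frac58\ell$. Hence $d(w,x)\ge\ell/4$, and $w$ is central.

For part~2, a central vertex $w$ splits the path into two parts, each of length at most $(\frac34+\eta)\ell$. Extend the second part from $x$ to $v$. We get $d(u,w)+d(w,v)\le(1+2\eta)\ell$, with each term at most $(\frac34+2\eta)\ell\le\frac78\ell$. Labels are at most distances, so $w$ is a witness.
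\end{proof}

Raises from low levels clearly preserve Invariant~\ref{inv:lower}. Suppose $(u,v)$ is handled at a high level $\ell$ and $d(u,v)\le(1+\eta)\ell$. Since $d(u,v)\ge\ell$, Lemma~\ref{lem:cover} with $x=v$ shows that $S_\ell(u)$ contains a witness. The pointer cannot have passed it, so the pair is not raised. Thus the invariant always holds. After the last round, Lemma~\ref{lem:stretch} gives $d(u,v)\le(1+\eps)\delta(u,v)\le(1+\eps)d(u,v)$.

\paragraph{Running time:}
The trees and the low levels cost $O(mnh)$. The instances of Lemma~\ref{lem:ball}, the raises, and stepping through the rounds cost $O(mn\Lambda)$.

At a high level, a pair examines an entry again only after one of its two watched labels has been raised. So it examines each entry $O(\Lambda)$ times. By \eqref{eq:sum} the total time is
\[
O\Big(mnh+mn\Lambda+n^2\Lambda\sum_{\ell\text{ high}}\sigma_\ell\Big)
=O\Big(mnh+\frac{mn\log^2n}{\eps}+\frac{n^3\log^4n}{\eps^2h}\Big).
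\]
With $h=16\lceil n\log^2n/(\eps\sqrt m)\rceil$ and $m\le n^2$, this is $O(\sqrt m\,n^2\log^2n/\eps)$.

\paragraph{Reporting paths:}
Recurse on witnesses, and use the trees at low levels. By the induction in Lemma~\ref{lem:stretch}, this yields a walk of length at most $(1+\eps)d(u,v)$ in $O(d(u,v))$ time. Its cycles can be erased in the same time. This proves Theorem~\ref{thm:approx}.

\section{Randomized Decremental APSP}

\subsection{High-level description}

We speed up the scan of $S_\ell(u)$, following \cite{EFPW21}. A pair $(u,v)$ first scans only a private random sample of the list. When the sample runs out, few witnesses are left, and we list them all. The same short list also serves every vertex with a short path to $v$. So either many vertices share the cost of a full scan, or the list can be assembled from lists already known.

\subsection{The data structure}

Use the data structure of Section~\ref{sec:approx} with
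\[
k=\lceil n^{2/3}/m^{1/3}\rceil,\qquad h=\lceil k/\eta\rceil .
\]
Then $h\ge16$, and $k\le\eta\ell$ for every high level $\ell$. The pending pairs of a round are handled in lexicographic order. Let $c\ge1$ be a constant.

Fix a source $u$ and a high level $\ell$. For this $u$ and $\ell$, a vertex $x$ may at some point receive a \emph{list} $L(x)\subseteq S_\ell(u)$, which never changes afterwards. The scan of a pair $(u,v)$ at level $\ell$ now has two stages. In both, the pair settles on witnesses and watches as before.
\begin{description}
\item[Stage 1.] The pair draws $q=\lceil(c+5)(\sigma_\ell/k)\ln n\rceil$ independent uniform positions from $\{1,\dots,\sigma_\ell\}$. Its pointer visits only these positions of $S_\ell(u)$, in increasing order. The stage ends when no drawn position is left within the current length of $S_\ell(u)$. At that moment we call $\textsc{Share}(v)$, unless $v$ already has a list.
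\item[Stage 2.] The pointer scans $L(v)$. The pair is raised when it runs off the end.
\end{description}

The procedure $\textsc{Share}(v)$ runs a backward BFS from $v$ through vertices that have no list. It stops when it has found $k$ vertices, counting $v$, or can find no more. Let $X$ be the set found.

If $|X|=k$, let $C=S_\ell(u)$. Otherwise every edge entering $X$ comes from a vertex that has a list, and we let $C$ be the union of these lists. Every $x\in X$ then receives as $L(x)$ the set of witnesses for $(u,v)$ at level $\ell$ that lie in $C$.

\subsection{Correctness}

Lemmas~\ref{lem:stretch} and~\ref{lem:cover} do not depend on how witnesses are found, so they still hold. Nothing in this subsection depends on the random choices.

\begin{Lem}\label{lem:lists}
As long as Invariant~\ref{inv:lower} holds, every list $L(x)$ covers $x$.
\end{Lem}
\begin{proof}
We use induction over the calls $\textsc{Share}(v)$. Such a call occurs in round $\ell$, when $d(u,v)\ge\ell$. Every $x\in X$ has $d(x,v)<k\le\eta\ell$, and hence $d(u,x)\ge\frac78\ell$. In particular $u\notin X$.

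We claim that $C$ covers $x$. If $|X|=k$, this is part~1 of Lemma~\ref{lem:cover}. Otherwise, a short path to $x$ enters $X$ from some vertex $y$ with $L(y)\subseteq C$. By induction, its prefix ending at $y$ has a central vertex in $L(y)$. That vertex is also central on the whole path.

By part~2 of Lemma~\ref{lem:cover}, all central vertices of short paths to $x$ are witnesses for $(u,v)$. So none of them is lost in passing from $C$ to $L(x)$.
\end{proof}

Suppose $(u,v)$ is in stage~2 and $d(u,v)\le(1+\eta)\ell$. Then $L(v)$ contains a central vertex of a shortest path, and this vertex is a witness by part~2 of Lemma~\ref{lem:cover}. So the pair is not raised. Invariant~\ref{inv:lower}, and the correctness of all answers, follow as in Section~\ref{sec:approx}.

\subsection{Running time}

\begin{Lem}\label{lem:small}
Against an adaptive adversary, with probability at least $1-n^{-c}$ every list $L(x)$ has at most $k$ elements.
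\end{Lem}
\begin{proof}
Fix $u$, $v$ and $\ell$. Fix all random choices, including those of the adversary, except the positions drawn by $(u,v)$ at level $\ell$. Consider the \emph{reference run}, in which this pair uses all positions $1,\dots,\sigma_\ell$ at this level. This run is fully determined.

For $0\le t\le m$, let $W_t$ be the set of positions in $S_\ell(u)$ of witnesses for $(u,v)$ at level $\ell$, taken in round $\ell$ after the $t$-th deletion of the reference run. The set does not change during that round, since raising a label that is already $\ell$ affects neither the witnesses nor $S_\ell(u)$.

Until stage~1 of this pair ends in the real run, the two runs differ only in which witness the pair holds and when it is pending. Indeed, if the real pair has a witness at the end of a round $\ell$, then so does the reference pair, which never skips one. A handling that ends by settling in stage~1 changes no label and no list, and it does not change the order in which the other pairs are handled. So the adversary sees the same answers and makes the same deletions in both runs.

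Hence, if the real stage~1 ends after the $t$-th deletion, no drawn position lies in $W_t$. A list created by $\textsc{Share}(v)$ at that moment has at most $|W_t|$ elements. A fixed set of more than $k$ positions is missed by all draws with probability at most $(1-k/\sigma_\ell)^q\le n^{-c-5}$. A union bound over the at most $n^5$ choices of $(u,v,\ell,t)$ finishes the proof.
\end{proof}

Assume that all lists $L(x)$ have at most $k$ elements, and fix $u$ and a high level $\ell$. Each of the at most $n$ pairs with source $u$ examines at most $q+k$ entries, each $O(\Lambda)$ times. Including the sorting, this costs $\tilde O(n(\sigma_\ell/k+k)\Lambda)$.

Each vertex belongs to $X$ in at most one call of $\textsc{Share}$, so the searches cost $O(m)$ in total. At most $n/k$ calls have $|X|=k$, and each of them spends $O(\sigma_\ell)$ on $C$. The other calls spend $O(k)$ per edge entering $X$, which is $O(mk)$ in total.

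We have $\Lambda=\tilde O(1/\eps)$ and $h=\tilde O(k/\eps)$, and \eqref{eq:sum} gives $\sum_\ell\sigma_\ell=\tilde O(n/k)$. Summing over $u$ and $\ell$ and adding the other costs from Section~\ref{sec:approx}, the total time is
\[
\tilde O\Big(mnh+mnk\Lambda+\frac{n^2\Lambda}{k}\sum_{\ell\text{ high}}\sigma_\ell+n^2k\Lambda^2\Big)
=\tilde O\Big(\frac{mnk}{\eps}+\frac{n^3}{k^2\eps}+\frac{n^2k}{\eps^2}\Big).
\]
Since $m\le n^2$, we have $k=\Theta(n^{2/3}/m^{1/3})$, and the bound becomes
\[
\tilde O\big(m^{2/3}n^{5/3}/\eps+n^{8/3}/(m^{1/3}\eps^2)\big).
\]
By Lemma~\ref{lem:small} it holds with probability at least $1-n^{-c}$. In the remaining case every list still has at most $n$ elements, so the time is larger by a factor of at most $n$. The bound therefore also holds in expectation. This proves Theorem~\ref{thm:rand}.

\end{document}
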